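\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfs}{\mathsf s}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Quasi-Polynomial Freezing in the Bose-Hubbard Model}
\author{Claude}
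\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bose-Hubbard model without disorder, in any dimension, at a large density of order $1/\mu$. We prove a many-body Nekhoroshev estimate that holds uniformly in the volume up to times $\exp(c\log^2(1/\mu)/\log\log(1/\mu))$. It applies to the infinite-temperature Gibbs state and to a large class of non-equilibrium states. During this time the occupation number of any given site changes on average by at most $\mu^{-\epsilon}$. In a chain, the mean square change of the energy of an interval is at most of order $\mu^{-5/2-\epsilon}$, and the exponent $5/2$ is optimal. Bols and De Roeck had obtained the bound $\mu^{-4}$, for chains in equilibrium and for times polynomial in $1/\mu$.
\end{abstract}

\section{Introduction}

\subsection{Asymptotic localization without disorder}

Strongly interacting particles can get stuck even on a perfect lattice, because an irregular density profile acts on them like a random potential \cite{KM,CBSF}. There are reasons to think that this does not last forever, since rare resonant regions can move through the system \cite{DHscenario}. One therefore aims at \emph{asymptotic localization}: relaxation slower than any power of the small parameter.

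De Roeck and Huveneers proved results of this type for classical chains \cite{DHclassical}, and in any dimension for bosons with on-site energy $N_x^q$, $q>2$ \cite{DHquantum}. The Bose-Hubbard model, $q=2$, is harder, because a hopping amplitude is then as large as the typical energy cost of the hop. Bols and De Roeck \cite{BD} settled this case for the chain in the infinite-temperature state $\omega_\mu$ with chemical potential $\mu\ll1$. Their main theorem states that, for every $n$, the energy $H_I$ of an interval obeys
\begin{equation}\label{eq:BD}
\omega_\mu\big((H_I(t)-H_I)^2\big)\le C_n\,\mu^{-4},\qquad 0\le t\le\mu^{-n},
\end{equation}
uniformly in the lengths of the interval and of the chain. To our knowledge this is the strongest estimate available for the model.

Slow dynamics beyond all orders is also known for disordered oscillator chains \cite{Huv,DHP}, and for spin systems that satisfy a non-resonance condition, as provided by random or quasi-periodic fields \cite{MLL,Sun}. In these works the resonances are determined by fixed parameters of the Hamiltonian. Here they are determined by the occupation numbers, which evolve.

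\subsection{Time scale and size of the fluctuations}

We strengthen \eqref{eq:BD} in the following ways.
\begin{enumerate}
\item The time $\mu^{-n}$ is replaced by $\exp(c\log^2(1/\mu)/\log\log(1/\mu))$.
\item The bound $\mu^{-4}$, which is the thermal variance of the energy of one site, is replaced by $\mu^{-5/2-\epsilon}$. We show that $5/2$ cannot be lowered.
\item The dimension is arbitrary.
\item The initial state need not be stationary. In \cite{BD}, slow transport out of equilibrium is argued only heuristically, since the evolved state is not controlled.
\item The individual occupation numbers are frozen as well.
\end{enumerate}

The exponents have a simple origin. Two neighbouring sites are resonant when $|N_x-N_y|\lesssim\mu^{-1/2}$, which has probability of order $\mu^{1/2}$. Such a pair behaves like a pendulum and exchanges about $\mu^{-1/2}$ particles, each carrying an energy of order $\mu^{-1}$. This contributes $\mu^{-1/2}$ to the mean square change of the particle number, and $\mu^{-5/2}$ to that of the energy. Our theorems say that nothing substantially larger happens for a very long time.

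\subsection{Relation to Nekhoroshev theory}

The classical Nekhoroshev theorem says that the actions stay near their initial values. The authors of \cite{BD} did not expect this to hold in the present model, and they considered the energy of intervals instead. Item 5 shows that it does hold, at any given site and with overwhelming probability.

Several ideas in the proof come from earlier work. The normal form with smooth resonance cut-offs, in which each commutator gains a discrete derivative, is that of \cite{DHclassical,BD}. We make it quantitative and implement it by a true unitary. Optimizing the order of perturbation theory in an infinite lattice goes back to \cite{BFG}; see \cite{CM} for an extensive adiabatic invariant in the thermodynamic limit. The graph of resonant transitions and its connected components are used in \cite{DHquantum}. Our bound on these components (Lemma \ref{lem:path}) is a version of the geometric part of Nekhoroshev's theorem, with the covolume weights of P\"oschel \cite{Poschel}. Related partitions of $\Z^d$ appear in \cite{Bourgain,BLM}. The light cone of Section \ref{sec:cone} follows the two-step strategy of Kuwahara, Vu and Saito \cite{KVS}, see also \cite{LR}.

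The main departure from \cite{BD} is that we do not use an invariant measure. We prove a deterministic estimate in volumes of quasi-polynomial size, and we show that such a volume contains the light cone.

\section{Model and Results}

\subsection{Model}

Let $\Lambda\subset\Z^d$ be finite, with its nearest-neighbour edges. The Hilbert space $\ell^2(\N^\Lambda)$ has the orthonormal basis $\ket\eta$, $\eta\in\N^\Lambda$, where $\N=\{0,1,\dots\}$. Let $a_x,a_x^*$ be the bosonic field operators and $N_x=a_x^*a_x$. For a fixed $g\in\R$, the Hamiltonian is
\[
H=D+V,\qquad D=\sum_{x}N_x^2,\qquad V=g\sum_{\text{edges }\{x,y\}}(a_x^*a_y+a_y^*a_x).
\]
We write $E(\eta)=\sum_x\eta_x^2$ for the eigenvalues of $D$, and $O(t)=e^{itH}Oe^{-itH}$.

Assign each edge to one of its endpoints, in any way. For $I\subset\Lambda$ put
\[
N_I=\sum_{x\in I}N_x,\qquad D_I=\sum_{x\in I}N_x^2,\qquad H_I=D_I+V_I,
\]
where $V_I$ contains the edges assigned to sites of $I$. Let $\partial I$ be the set of endpoints of the edges that join $I$ to $\Lambda\setminus I$. If $\Lambda$ is a chain, $\{x,x+1\}$ is assigned to $x$, and $I$ is an interval, then $H_I$ is the operator in \eqref{eq:BD} and $|\partial I|\le4$.

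All Hamiltonians and observables below commute with $N_\Lambda$. They are defined on each of its finite-dimensional eigenspaces, so no domain questions arise.

\subsection{States}

A density matrix $\varrho$ defines a probability $\PP(\eta)=\bra\eta\varrho\ket\eta$ on configurations. For $K\ge1$, we call $\varrho$ \emph{$(\mu,K)$-spread} if
\begin{equation}\label{eq:spread}
\PP(\eta|_S=\sigma)\le\prod_{y\in S}K\mu\, e^{-\mu\sigma_y}\qquad\text{for all }S\subset\Lambda,\ \sigma\in\N^S .
\end{equation}
There is no condition on the off-diagonal elements of $\varrho$. The following are examples.
\begin{itemize}
\item The Gibbs state $\omega_\mu\propto e^{-\mu N_\Lambda}$, with $K=1$.
\item The states $\varrho\propto\exp(-\sum_y(\beta_yN_y^2+\mu_yN_y))$ with arbitrary profiles $\beta_y\in[0,\mu^2]$ and $\mu_y\in[\mu,2\mu]$, with $K=e^3$.
\item Any pure state with the same occupation statistics as one of these.
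\end{itemize}
For self-adjoint $X$ we write $\langle X^2\rangle_\varrho=\|X\varrho^{1/2}\|_{\mathrm{HS}}^2$. If all occupation numbers are measured at time $0$ and again at time $t$, the outcomes $\eta,\eta'$ have the law
\[
\PP_t(\eta,\eta')=\PP(\eta)\,|\bra{\eta'}e^{-itH}\ket\eta|^2 .
\]
We denote its expectation by $\EE_t$.

\subsection{Results}

For $c>0$, set
\begin{equation}\label{eq:T}
T=\exp\Big(c\,\frac{\log^2(1/\mu)}{\log\log(1/\mu)}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$. There are $c=c(d,\epsilon)>0$ and $\mu_0=\mu_0(d,g,K,\epsilon)>0$ such that the following holds for all $\mu<\mu_0$, all finite $\Lambda\subset\Z^d$ and all $(\mu,K)$-spread states $\varrho$. If $|t|\le T$, and $I\subset\Lambda$ satisfies $|\partial I|\le T$, then
\[
\big\langle(H_I(t)-H_I)^2\big\rangle_\varrho\le b(I)\,\mu^{-5/2-\epsilon},\qquad
\big\langle(N_I(t)-N_I)^2\big\rangle_\varrho\le b(I)\,\mu^{-1/2-\epsilon},
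\]
where $b(I)=|\partial I|^2\min\{|\partial I|,\mu^{-1/2}\}$.
\end{theorem}

For an interval of any length in a chain, $b(I)\le64$. Since $T$ exceeds every power of $1/\mu$, the theorem contains \eqref{eq:BD}. Taking for $I$ a half-chain, it bounds the time-integrated energy and particle currents through a bond, in or out of equilibrium.

The second result concerns a single site. Recall that $\eta_x$ is typically of order $1/\mu$.

\begin{theorem}\label{thm:site}
With $c,\mu_0$ and $\varrho$ as in Theorem \ref{thm:main}, for all $x\in\Lambda$ and $|t|\le T$,
\[
\EE_t|\eta'_x-\eta_x|\le\mu^{-\epsilon},\qquad
\PP_t\big(|\eta'_x-\eta_x|>\mu^{-1/2-\epsilon}\big)\le 1/T .
\]
\end{theorem}

In particular, for the states in the second example above, the mean density at each site changes by at most $\mu^{-\epsilon}$ up to time $T$, however rough the profile is.

The powers of $\mu$ in Theorem \ref{thm:main} are optimal up to $\epsilon$. They are reached after a very short time.

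\begin{proposition}\label{prop:sharp}
Let $g\ne0$. There is $c'=c'(d,g)>0$ such that, for $\mu$ small enough and all $I\subset\Lambda$ with $\partial I\neq\emptyset$,
\[
\sup_{0\le t\le\mu^{1/2}}\omega_\mu\big((H_I(t)-H_I)^2\big)\ge c'\mu^{-5/2},\qquad
\sup_{0\le t\le\mu^{1/2}}\omega_\mu\big((N_I(t)-N_I)^2\big)\ge c'\mu^{-1/2}.
\]
\end{proposition}

We do not claim that the time \eqref{eq:T} or the factor $b(I)$ is optimal. We also note that \cite{BD} derives \eqref{eq:BD} from a finite-range decomposition of the current, which our proof does not use or produce.

\section{Outline of the proof}

Let $M$ be slightly larger than $1/\mu$. Call a transition \emph{resonant} if it changes $E$ by at most $2w$, where $w\gg\mu^{-1/2}$. The hopping has size $M$ and the non-resonant denominators are at least $w$. Matrix elements vary on the scale $w$, so a commutator gains another factor $1/w$. The expansion parameter is thus essentially $M/w^2$, a positive power of $\mu$. In Section \ref{sec:normal} we remove the non-resonant terms up to order $n$, with an error $\mu^{O(1)n}$.

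The remaining Hamiltonian makes only resonant transitions. In Section \ref{sec:geometry} we show that a sequence of such transitions, spanning a space of dimension $k$, displaces a configuration by at most $4(6n)^kw$. Hence a configuration that nowhere has $n$ independent near-resonances close together is trapped, and it moves only inside small isolated spots. The loss $(6n)^n$ has to be a small power of $1/\mu$, which limits $n$ to about $\log(1/\mu)/\log\log(1/\mu)$. This is the origin of \eqref{eq:T}.

The density of places with $n$ independent near-resonances is also a power of $\mu^n$. A volume of size $T^{O(1)}$ is therefore unlikely to contain one, if $c$ is small. For such volumes we obtain operator norm estimates in Section \ref{sec:finite}. In Section \ref{sec:cone} we show that only a volume $T^{O(1)}$ around $\partial I$ matters up to time $T$. The optimal exponents follow in Section \ref{sec:proofs}, where we use for each configuration the largest $w$ for which $\partial I$ is free of resonances.

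\paragraph{Parameters and conventions.}
Put $\delta=\epsilon/7$, $L=\log(1/\mu)$ and
\[
n=\Big\lfloor\frac{\delta L}{10\,C_0\log L}\Big\rfloor,\qquad \Gamma=L^{C_0n},\qquad M=L^2/\mu .
\]
Throughout, $\mu$ is small enough, depending on $d,g,K,\epsilon$. Constants $C$ may depend on $d,g,K$. The constants implied in the exponents of $L^{O(n)}$ and $T^{O(1)}$ depend only on $d$. We choose $C_0=C_0(d)$ so large that each of the finitely many factors $L^{O(n)}$ below is at most $\Gamma$. Note that $n\le L$, that $n\to\infty$ as $\mu\to0$, and that $\Gamma^{10}\le\mu^{-\delta}$.

The width $w$ is any number with $\mu^{-1/2-\delta}\le w\le\mu^{-1+\delta}$. We set
\begin{equation}\label{eq:theta}
W=\Gamma w\le M/2,\qquad \theta=\Gamma^5M/w^2\le\mu^\delta .
\end{equation}

A quantity is \emph{negligible} if it is at most $T^{O(1)}\mu^{\delta n/4}$. We write $X\simeq Y$ if $\|X-Y\|$ is negligible. Since $\mu^{\delta n/4}\le\exp(-\delta^2L^2/(80C_0\log L))$, we can choose $c=c(d,\epsilon)$ so small that all negligible quantities below are at most $1/T$.

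We write $P[\,\cdot\,]$ for the projection onto the configurations that lie in a given set or satisfy a given condition. In Sections \ref{sec:normal}--\ref{sec:finite} we assume
\begin{equation}\label{eq:volume}
|\Lambda|\le T^{(d+2)^2},
\end{equation}
and distances and balls refer to the graph $\Lambda$. A ball of radius $r$ has at most $(2r+1)^d$ sites.

\section{The resonant normal form}\label{sec:normal}

\subsection{Preliminary definitions}

Fix an even function $\xi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, in the Gevrey class $|\xi^{(j)}|\le C^{j+1}(j!)^2$. Put $\phi(s)=(1-\xi(s))/s$, with $\phi(0)=0$. The derivatives of order at most $2n+1$ of $\xi(s)$, $s\xi(s)$, $s^2\xi(s)$ and $\phi(s)$ are bounded by $L^{O(n)}$.

Let $\bar V,\bar H,\bar V_I,\bar H_I$ be obtained from $V,H,V_I,H_I$ by replacing $a_x$ with $\bar a_x=\xi(N_x/2M)a_x$ in the hopping terms. They agree with the original operators on the range of $P[\max_x\eta_x\le2M]$.

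\paragraph{Symbols.}
The square roots in the matrix elements of $a_x$ are not smooth at zero. We avoid them by using the basis $f_\eta=(\prod_x\eta_x!)^{1/2}\ket\eta$, in which
\[
a_x^*f_\eta=f_{\eta+e_x},\qquad a_xf_\eta=\eta_xf_{\eta-e_x}.
\]
A \emph{symbol} is a finite family of functions $b_\rho:\Z^\Lambda\to\R$, indexed by vectors $\rho\in\Z^\Lambda$ with $\sum_x\rho_x=0$, such that $b_\rho(\eta)=0$ if $\eta\in\N^\Lambda$ and $\eta+\rho\notin\N^\Lambda$. It defines an operator by $Xf_\eta=\sum_\rho b_\rho(\eta)f_{\eta+\rho}$. We compose symbols by using this formula for all $\eta\in\Z^\Lambda$. A symbol is \emph{supported in} $S$ if it involves only vectors $\rho$ supported in $S$ and functions of $\eta|_S$. For example, $\bar a_x^*\bar a_y$ has the single component
\begin{equation}\label{eq:hop}
b_{e_x-e_y}(\eta)=\eta_y\,\xi\Big(\frac{\eta_y-1}{2M}\Big)\,\xi\Big(\frac{\eta_x}{2M}\Big).
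\end{equation}
With $\nabla_xb=b(\cdot+e_x)-b$, define
\[
\|b\|_j=\max_{0\le i\le j}\ \max_{x_1,\dots,x_i}\ w^i\sup_{\Z^\Lambda}|\nabla_{x_1}\cdots\nabla_{x_i}b| .
\]
If $X^*=\pm X$, the normalization factors cancel in the product of two opposite matrix elements. Hence $|\bra{\eta+\rho}X\ket\eta|^2=|b_\rho(\eta)\,b_{-\rho}(\eta+\rho)|$, and
\begin{equation}\label{eq:opnorm}
\|X\|\le\sum_\rho\sup_\eta|\bra{\eta+\rho}X\ket\eta|\le\sum_\rho\|b_\rho\|_0 .
\end{equation}

\paragraph{Interactions.}
An \emph{interaction of order $k$} is a family $X=(X_S)$, indexed by the connected sets $S\subset\Lambda$ with $|S|\le k+1$. Here $X_S$ has a symbol $(b_{S,\rho})$ supported in $S$, with $|\rho|_1\le2k$. We also write $X$ for $\sum_SX_S$, and we call $X$ (skew-)symmetric if every $X_S$ is. Set
\[
\tn{X}_j=\max_x\sum_{S\ni x}\sum_\rho\|b_{S,\rho}\|_j,\qquad
(\ad_XY)_S=\sum_{\substack{S_1\cup S_2=S\\ S_1\cap S_2\ne\emptyset}}[X_{S_1},Y_{S_2}] .
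\]
Orders add under commutators, and $\bar V$ has order $1$. By \eqref{eq:opnorm}, if $X$ is symmetric or skew-symmetric, then for every $\Lambda_0\subset\Lambda$,
\begin{equation}\label{eq:local}
\sum_{S\cap\Lambda_0\ne\emptyset}\|X_S\|\le|\Lambda_0|\,\tn X_0 .
\end{equation}

Write $\Delta_\rho(\eta)=E(\eta+\rho)-E(\eta)=2\rho\cdot\eta+|\rho|_2^2$. Define $\mathcal RX$ and $\mathcal IX$ by multiplying each $b_{S,\rho}$ by $\xi(\Delta_\rho/w)$ and by $w^{-1}\phi(\Delta_\rho/w)$, respectively. Then
\begin{equation}\label{eq:homological}
[(\mathcal IX)_S,D]=(\mathcal RX)_S-X_S .
\end{equation}
If $X$ is symmetric, then $\mathcal RX$ is symmetric and $\mathcal IX$ is skew-symmetric, because $\xi$ is even and $\phi$ is odd.

\begin{lemma}\label{lem:calculus}
We have $\tn{\bar V}_{2n}\le\Gamma M$. If $X,Y$ have order at most $n^3$ and $j<2n$, then
\[
\tn{\ad_XY}_j\le\Gamma w^{-1}\tn X_{j+1}\tn Y_{j+1}.
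\]
If $X$ has order at most $n$ and $j\le2n$, then $\tn{\mathcal RX}_j$, $\tn{\mathcal RX-X}_j$ and $w\tn{\mathcal IX}_j$ are at most $\Gamma\tn X_j$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:hop} and $w\le M$. For the others we use
\[
\|bb'\|_j\le2^j\|b\|_j\|b'\|_j,\qquad \|b(\cdot+\sigma)-b\|_j\le|\sigma|_1w^{-1}\|b\|_{j+1}.
\]
The commutator of two components $b_\rho$ and $b'_\sigma$ is the component with index $\rho+\sigma$ given by
\[
\big(b_\rho(\cdot+\sigma)-b_\rho\big)\,b'_\sigma-\big(b'_\sigma(\cdot+\rho)-b'_\sigma\big)\,b_\rho .
\]
Its norm is at most $2^{j+2}n^3w^{-1}\|b_\rho\|_{j+1}\|b'_\sigma\|_{j+1}$. Summing over the overlapping pairs with $x\in S_1\cup S_2$ costs a factor $2(n^3+1)$. This proves the second claim. Finally, for $|\rho|_1\le 2n$ the function $\Delta_\rho$ is affine with slopes at most $4n$. So $\|\xi(\Delta_\rho/w)\|_{2n}$ and $\|\phi(\Delta_\rho/w)\|_{2n}$ are at most $L^{O(n)}$.
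\end{proof}

\subsection{Construction of the unitary}

\begin{proposition}\label{prop:normal}
There are a skew-symmetric interaction $A$ and a symmetric interaction $Z$, both of order $n$, with
\[
\tn A_0\le2\Gamma^2M/w,\qquad \tn Z_0\le2\Gamma^2M,
\]
such that the following holds with $U=e^A$ and $\widetilde H=D+Z$.
\begin{enumerate}
\item $\bra{\eta'}Z_S\ket\eta=0$ unless $|E(\eta')-E(\eta)|\le2w$.
\item $U\bar HU^*\simeq\widetilde H$.
\item Let $I\subset\Lambda$ and $\widetilde H_I=D_I+\sum_{S\subset I}Z_S$. Up to negligible errors,
\[
\|UN_IU^*-N_I\|\le|\partial I|\,\Gamma^4M/w,\qquad \|U\bar H_IU^*-\widetilde H_I\|\le|\partial I|\,\Gamma^4M^2/w .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Y_1=\bar V$. For $1\le k\le n$, define recursively
\[
A_k=\mathcal IY_k,\qquad Z_k=\mathcal RY_k,\qquad B_k=Z_k-Y_k=[A_k,D],
\]
where for $k\ge2$
\begin{equation}\label{eq:Y}
Y_k=\sum_{p\ge1}\ \sum_{\substack{k_0+\dots+k_p=k\\ k_i\ge1}}\ad_{A_{k_1}}\cdots\ad_{A_{k_p}}\Big(\frac{B_{k_0}}{(p+1)!}+\frac{1_{k_0=1}\bar V}{p!}\Big).
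\end{equation}
These interactions have order $k$. The $A_k$ are skew-symmetric and the others are symmetric. We claim that
\begin{equation}\label{eq:Ybound}
\tn{Y_k}_{2n-k}\le\Gamma M\theta^{k-1}.
\end{equation}
By Lemma \ref{lem:calculus}, this bound implies
\[
\tn{A_k}_{2n-k}\le\Gamma^2(M/w)\theta^{k-1},\qquad \tn{B_k}_{2n-k},\ \tn{Z_k}_{2n-k}\le\Gamma^2M\theta^{k-1},
\]
and hence, for $j<2n-k$ and $X$ of order at most $n^3$,
\begin{equation}\label{eq:ad}
\tn{\ad_{A_k}X}_j\le\Gamma^{-2}\theta^k\,\tn X_{j+1}.
\end{equation}
The claim holds for $k=1$. Assume it below $k$, and consider a term of \eqref{eq:Y} in the norm of index $2n-k$. Its factors are needed in norms of index at most $2n-k+p$. This is at most $2n-k_i$ for every $i$, so \eqref{eq:ad} applies and bounds the term by $2M\theta^{k-1}$. There are at most $2^{k-1}$ terms, and \eqref{eq:Ybound} follows.

Let $A,Z,B$ be the sums of $A_k,Z_k,B_k$ over $k\le n$. The norm bounds and item 1 are now clear. Since $[A,D]=B$ and $e^{sA}$ is unitary, Taylor's formula gives
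\begin{equation}\label{eq:taylor}
\Big\|U\bar HU^*-D-\sum_{p=0}^{n-1}\ad_A^p\Big(\frac B{(p+1)!}+\frac{\bar V}{p!}\Big)\Big\|\le\|\ad_A^nB\|+\|\ad_A^n\bar V\| .
\end{equation}
Expand $A$ and $B$ by order. This produces $L^{O(n)}$ nested commutators, of order at most $n(n+1)$ and depth at most $n$. All their factors are controlled in the norm of index $n$. By \eqref{eq:ad}, a term of order $k$ has $\tn{\cdot}_0\le\Gamma^2M\theta^{k-1}$. The terms of order $k\le n$ occur only on the left, and they add up to $B_k+Y_k=Z_k$. By \eqref{eq:local}, the other terms have total operator norm at most $|\Lambda|\Gamma^3M\theta^n$, which is negligible. This proves item 2.

For item 3, note that $A_S$ commutes with $N_I$ unless $S$ meets both $I$ and its complement. In that case $S$ meets $\partial I$, because $S$ is connected. By \eqref{eq:opnorm},
\[
\|UN_IU^*-N_I\|\le\|[A,N_I]\|\le2n|\partial I|\,\tn A_0 .
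\]

For the energy we need a bound on $B_k^I=[A_k,D_I]$. The symbol of $\bar V$ has the following property:
\[
b_\rho(\eta)\ne0\ \text{ and }\ \rho_x\ne0\quad\Longrightarrow\quad|\eta_x|,\ |\eta_x+\rho_x|\le5M .
\]
It is preserved by sums, products, $\mathcal R$ and $\mathcal I$, so $A_k$ has it too. In $[A_k,D_I]$ we may therefore replace $\eta_x^2$ by $\eta_x^2\,\xi(\eta_x/5M)$. The first differences of this function have $\|\cdot\|_n\le L^{O(n)}M$. Thus
\[
\tn{B^I_k}_n\le\Gamma M\tn{A_k}_n\le\Gamma^3(M^2/w)\theta^{k-1}.
\]
Now use \eqref{eq:taylor} with $\bar H_I,D_I,\sum_kB_k^I,\bar V_I$ in place of $\bar H,D,B,\bar V$. A term of order $k$ has $\tn\cdot_0\le\Gamma^3(M^2/w)\theta^{k-1}$, so the terms of order above $n$ are again negligible. Consider the sum of the terms of order at most $n$. Its $S$-component is built from components indexed by subsets of $S$. It therefore equals $Z_S$ if $S\subset I$, and it vanishes if $S\cap I=\emptyset$. The remaining sets $S$ meet $\partial I$, and by \eqref{eq:local} they contribute at most $|\partial I|\Gamma^4M^2/w$.
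\end{proof}

The unitary $U$ is not close to the identity, even locally. However, it changes the occupation numbers only slightly, as the Combes--Thomas argument \cite{CT} shows.

\begin{lemma}\label{lem:CT}
Let $F$ be a real function of the occupation numbers in a ball of radius $2n^3$, with $|F(\eta)-F(\eta')|\le|\eta-\eta'|_\infty$. Then, uniformly in $a\in\R$,
\[
P[F>a+w]\,U^{\pm1}\,P[F\le a]\simeq0 .
\]
\end{lemma}

\begin{proof}
Write $e^{F/2n}Ae^{-F/2n}=A+A'$. Only the $A_S$ with $S$ meeting the ball contribute to $A'$, and their matrix elements are multiplied by factors of modulus at most $e-1$. By \eqref{eq:opnorm} and \eqref{eq:theta},
\[
\|A'\|\le2(4n^3+1)^d\,\tn A_0\le w/4n .
\]
As $A$ is skew-adjoint, $\|e^{F/2n}U^{\pm1}e^{-F/2n}\|\le e^{\|A'\|}$. The operator in the statement thus has norm at most $e^{-w/4n}$.
\end{proof}

\section{Geometry of resonant paths}\label{sec:geometry}

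\subsection{Preliminary definitions}

A \emph{move} is a vector $\rho\in\Z^\Lambda\setminus\{0\}$ with $\sum_x\rho_x=0$ and $|\rho|_1\le2n$, whose support has diameter at most $n$. A move is a sum of at most $2n$ vectors $\pm e_x$, so a ball of radius $2n^3$ supports at most $L^{O(n)}\le\Gamma$ moves.

A \emph{resonant step} is a transition $\zeta\to\zeta+\rho$ by a move $\rho$ with $|\Delta_\rho(\zeta)|\le2w$. This notion is symmetric, and it depends only on the values of $\zeta$ on $\supp\rho$. Since $2n^2\le w$, a resonant step satisfies
\begin{equation}\label{eq:step}
|\rho\cdot\zeta|\le2w,\qquad|\rho\cdot(\zeta+\rho)|\le2w .
\end{equation}
A \emph{resonant path} is a finite sequence of configurations joined by resonant steps. Its \emph{span} is the real linear span of its moves. The classes of configurations in $\N^\Lambda$ connected by resonant paths are called \emph{blocks}. By Proposition \ref{prop:normal}, every $Z_S$ preserves the subspace spanned by each block.

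For $0\le r\le2w$ and $I\subset\Lambda$, we define two sets of configurations.
\begin{itemize}
\item $\eta\in\sfG_r$ if $\max_x\eta_x\le M+r$, and no ball of radius $2n^3$ supports $n$ linearly independent moves with $|\rho\cdot\eta|\le2W-2nr$.
\item $\eta\in\sfK_r$ if $|\rho\cdot\eta|>2W-2nr$ for every move whose support is at distance at most $n$ from $\partial I$.
\end{itemize}
Each of the defining conditions involves only one ball of radius $2n^3$. If it holds for $\eta$ with parameter $r$, and $|\eta'-\eta|\le r'$ on that ball, then it holds for $\eta'$ with parameter $r+r'$. Note also that $2W-2nr\ge W$.

\subsection{Confinement}

Let $\cV\subset\R^\Lambda$ be a subspace spanned by moves. Let $\Pi_\cV$ be the orthogonal projection onto it, and let $\vol\cV$ be the covolume of the lattice $\cV\cap\Z^\Lambda$ in $\cV$, with $\vol\{0\}=1$. We have $\vol\cV\ge1$, since its square is a positive integer Gram determinant. Suppose that $\cV=\cU+\R\rho$, where $\cU$ is spanned by moves and $\rho$ is a move at Euclidean distance $h>0$ from $\cU$. Then $(\cU\cap\Z^\Lambda)+\Z\rho$ is a sublattice of $\cV\cap\Z^\Lambda$, so
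\begin{equation}\label{eq:covol}
\vol\cV\le h\vol\cU .
\end{equation}
As $h\le2n$, it follows that $\vol\cV\le(2n)^{\dim\cV}$.

\begin{lemma}\label{lem:path}
Every point $\zeta$ of a resonant path with span $\cV$ satisfies
\[
|\Pi_\cV\zeta|_2\le R(\cV):=2w\,\frac{(6n)^{\dim\cV}}{\vol\cV}.
\]
In particular, the path has Euclidean diameter at most $4w(6n)^{\dim\cV}$.
\end{lemma}

\begin{proof}
We use induction on $\dim\cV$, the case $\cV=\{0\}$ being trivial. Choose a maximal subpath of consecutive points that contains $\zeta$ and has span $\cU\neq\cV$. It may consist of $\zeta$ alone. It is not the whole path, so at one of its endpoints $\zeta_*$ there is a further step, with move $\rho$. By maximality, $\cV=\cU+\R\rho$.

The induction hypothesis bounds $|\Pi_\cU\zeta|_2$ and $|\Pi_\cU\zeta_*|_2$ by $R(\cU)$, and $R(\cU)\ge2w$. Let $\rho^\perp=\rho-\Pi_\cU\rho$ and $h=|\rho^\perp|_2\le2n$. Since $\zeta-\zeta_*\in\cU$, \eqref{eq:step} gives
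\[
|\rho^\perp\cdot\zeta|=|\rho^\perp\cdot\zeta_*|=|\rho\cdot\zeta_*-\rho\cdot\Pi_\cU\zeta_*|\le2w+2nR(\cU)\le4nR(\cU).
\]
Using \eqref{eq:covol} in the last step, we get
\[
|\Pi_\cV\zeta|_2\le R(\cU)+\frac{4nR(\cU)}h\le\frac{6nR(\cU)}h\le R(\cV).
\]
The diameter bound follows, because differences of points of the path lie in $\cV$.
\end{proof}

Fix $\eta\in\sfG_{2w}$. Call a move \emph{active} if $|\rho\cdot\eta|\le W$, and call a site active if it lies in the support of an active move. Link two active sites if their distance is at most $n$. The resulting connected classes are the \emph{spots} of $\eta$. Each active move is supported in a single spot.

\begin{lemma}\label{lem:spots}
Let $\eta\in\sfG_{2w}$. Every spot has at most $2n^2$ sites. If $\zeta$ is in the block of $\eta$, then $\zeta-\eta$ is a sum of active moves and $|\zeta-\eta|_\infty\le W/4n$.
\end{lemma}

\begin{proof}
If a family of moves has rank $k$, the union of their supports is the union of the supports of a basis. It therefore has at most $2nk$ sites.

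Suppose that the active moves in some spot had rank at least $n$. Collect them one at a time, keeping the union of their supports linked, until the rank is $n$. This union has at most $2n^2$ sites, hence diameter at most $2n^3$. This contradicts $\eta\in\sfG_{2w}$. So the rank in each spot is less than $n$, and the first claim follows.

Now follow a resonant path from $\eta$ to $\zeta$, and assume inductively that all its moves are active. The moves that belong to a given spot, applied to $\eta$ in their original order, form a resonant path, because the other moves do not affect that spot. Its span has dimension less than $n$. Lemma \ref{lem:path}, applied to each spot, gives
\[
|\zeta-\eta|_\infty\le4w(6n)^n\le W/4n .
\]
If $\zeta\to\zeta+\rho$ is a further resonant step, then $|\rho\cdot\eta|\le2w+2n\cdot W/4n\le W$. So $\rho$ is active too.
\end{proof}

\subsection{Probability of resonances}

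\begin{lemma}\label{lem:prob}
If $\PP$ satisfies \eqref{eq:spread}, then $\PP(\sfG_0^c)^{1/2}$ is negligible, and $\PP(\sfK_0^c)\le|\partial I|\,\Gamma^3\mu w$.
\end{lemma}

\begin{proof}
Let $\rho_1,\dots,\rho_k$ be independent moves, and let $S$ be the union of their supports, so that $|S|\le2nk$. Choose $S_0\subset S$ with $|S_0|=k$ on which the moves are still independent. Given $\eta$ on $S\setminus S_0$, the integers $\rho_i\cdot\eta$ determine $\eta|_{S_0}$. Hence at most $(5W)^k$ values of $\eta|_{S_0}$ satisfy $|\rho_i\cdot\eta|\le2W$ for all $i$. By \eqref{eq:spread} and $\sum_{j\ge0}\mu e^{-\mu j}\le2$, this event has probability at most
\[
(2K)^{2nk}(5\mu W)^k\le(\Gamma^2\mu w)^k .
\]
A union bound with $k=1$ gives the second claim. With $k=n$, it gives
\[
\PP(\sfG_0^c)\le2K|\Lambda|e^{-\mu M}+|\Lambda|(\Gamma^3\mu w)^n\le2K|\Lambda|e^{-L^2}+|\Lambda|\mu^{\delta n/2}.\qedhere
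\]
\end{proof}

\section{Dynamics in a volume of moderate size}\label{sec:finite}

From now on, $(Q,m)$ stands for either $(N_I,1)$ or $(H_I,M)$. If $\partial I=\emptyset$, then $Q$ is conserved, so we assume $\partial I\ne\emptyset$. The next proposition is deterministic.

\begin{proposition}\label{prop:finite}
Assume \eqref{eq:volume}, and let $|t|\le T$.
\begin{enumerate}
\item For $\eta\in\sfG_0$ and $x\in\Lambda$, the norm of $P[\,|N_x-\eta_x|>W\,]\,e^{-itH}\ket\eta$ is negligible.
\item We have
\[
\|(Q(t)-Q)P[\sfG_0]\|\le|\partial I|\,m\,\Gamma^5w,\qquad
\|(Q(t)-Q)P[\sfG_0\cap\sfK_0]\|\le|\partial I|\,m\,\Gamma^5M/w .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(\bar Q,\widetilde Q)$ be $(N_I,N_I)$ or $(\bar H_I,\widetilde H_I)$, according to the case. We may restrict to the subspace $N_\Lambda\le2M|\Lambda|$. There all the Hamiltonians and $Q,\bar Q,\widetilde Q$ have norm at most $T^{O(1)}$. By Proposition \ref{prop:normal} and Duhamel's formula,
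\begin{equation}\label{eq:conj}
e^{-it\bar H}\simeq U^*e^{-it\widetilde H}U .
\end{equation}

\emph{Step 1: the change of basis.} For each ball of radius $2n^3$, apply Lemma \ref{lem:CT} with $a=0$, taking for $F$ the sup-distance, on that ball, from $\eta$ to the set $\sfG_1$. If $F(\eta)\le w$ for all balls, then $\eta\in\sfG_{2w}$. There are at most $|\Lambda|$ balls, so
\begin{equation}\label{eq:UG}
UP[\sfG_1]\simeq P[\sfG_{2w}]\,UP[\sfG_1].
\end{equation}
The same argument applies with $\sfG_r\cap\sfK_r$ in place of $\sfG_r$.

\emph{Step 2: the occupation numbers.} Let $F=\pm N_x$. By Lemma \ref{lem:CT}, each of $U$ and $U^*$ increases $F$ by at most $w$, up to negligible errors. By Lemma \ref{lem:spots}, $e^{-it\widetilde H}$ increases $F$ by at most $W/4n$ on the range of $P[\sfG_{2w}]$. Since $2w+W/4n\le W$, \eqref{eq:conj} and \eqref{eq:UG} give
\begin{equation}\label{eq:leak}
P[F>a+W]\,e^{-it\bar H}\,P[F\le a]\,P[\sfG_1]\simeq0 .
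\end{equation}

\emph{Step 3: removing the truncation.} Take $F=N_x$ and $a=M+1$ in \eqref{eq:leak}, and sum over $x$. This gives
\[
P[\max_x\eta_x>2M]\,e^{-is\bar H}P[\sfG_1]\simeq0,\qquad|s|\le T .
\]
Both $H-\bar H$ and $Q-\bar Q$ vanish on the range of $P[\max_x\eta_x\le2M]$. Duhamel's formula therefore gives $e^{-itH}P[\sfG_1]\simeq e^{-it\bar H}P[\sfG_1]$. Together with \eqref{eq:leak}, this proves item 1. Since $Q$ maps the range of $P[\sfG_0]$ into that of $P[\sfG_1]$, we also get
\[
[Q,e^{-itH}]\,P[\sfG_0]\simeq[\bar Q,e^{-it\bar H}]\,P[\sfG_0].
\]
Conjugate by $U$, and use \eqref{eq:conj}, \eqref{eq:UG} and Proposition \ref{prop:normal}(3). Up to a negligible error,
\begin{equation}\label{eq:reduce}
\|(Q(t)-Q)P[\sfG_0]\|\le2|\partial I|\,m\,\Gamma^4M/w+\big\|[\widetilde Q,e^{-it\widetilde H}]\,P[\sfG_{2w}]\big\| .
\end{equation}
The same holds with $\sfG_r\cap\sfK_r$ in place of $\sfG_r$.

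\emph{Step 4: the dynamics in a block.} The commutator $[\widetilde Q,e^{-it\widetilde H}]$ preserves the span of each block. It suffices to bound it on the block of a given $\eta\in\sfG_{2w}$, and we restrict all operators to that span.

By Lemma \ref{lem:spots}, the occupation numbers of the inactive sites are constant there. A set $S$ that occurs in $Z$ has diameter at most $n$, so it meets at most one spot. If it meets none, $Z_S$ is a scalar. If it meets the spot $\sfs$, then $Z_S$ changes only the occupation numbers in $\sfs$, with amplitudes that depend only on them. Up to scalars, we thus have
\[
\widetilde H=\sum_\sfs\widetilde H^\sfs,\qquad\widetilde Q=\sum_\sfs\widetilde Q^\sfs,
\]
where the superscript $\sfs$ selects the terms that meet $\sfs$. Operators belonging to different spots commute.

Suppose that $\sfs$ is at distance more than $n$ from $\partial I$. Its $n$-neighbourhood is connected and avoids $\partial I$, so it lies inside $I$ or outside $I$. Then $\widetilde Q^\sfs$ is $0$, $\widetilde H^\sfs$ or $N_\sfs$. All three commute with $\widetilde H$, the last one because each active move conserves $N_\sfs$. If $\eta\in\sfK_{2w}$, every spot is of this kind, and the commutator vanishes.

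In general there are at most $(2n+1)^d|\partial I|$ other spots. Each has at most $2n^2$ sites, and on them $|N_x-\eta_x|\le W$ and $|N_x^2-\eta_x^2|\le CMW$. Also $\tn Z_0\le MW$. Hence each such $\widetilde Q^\sfs$ differs from a scalar by at most $Cn^2mW$, and the commutator has norm at most $|\partial I|\,m\,\Gamma^2w$.

Inserting these two bounds in \eqref{eq:reduce}, and using $\Gamma^4M/w\le w$, proves item 2.
\end{proof}

\section{Reduction to a volume of moderate size}\label{sec:cone}

Now $\Lambda$ is arbitrary, $0<|\partial I|\le T$, and $|x-y|$ is the $\ell^1$-distance in $\Z^d$. Let
\[
\Lambda'=\{y\in\Lambda:\ |y-z|\le T^{d+3}\text{ for some }z\in\partial I\}.
\]
This set satisfies \eqref{eq:volume}. Let $\Lambda''$ consist of $\Lambda'$ and its neighbours in $\Lambda$. Let $H'$ be the Hamiltonian of the volume $\Lambda'$, and let $Q'$ be the analogue of $Q$ for $I\cap\Lambda'$ in that volume. The boundary of $I\cap\Lambda'$ in $\Lambda'$ is $\partial I$. Define
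\[
\cN_z=\sum_{y\in\Lambda}e^{-|y-z|/T}N_y,\qquad \cN=\max_{z\in\Lambda''}\cN_z,\qquad P_v=P[\cN\le v].
\]

The current $J=i[H,Q]$ acts only on the set $\Lambda_0$ of sites that are equal or adjacent to a site of $\partial I$. In particular $J=i[H',Q']$. It is a sum of at most $C|\partial I|$ monomials of degree at most four in the fields, each of which moves at most two particles. Therefore
\begin{equation}\label{eq:J}
\|J\psi\|\le C|\partial I|\,\|(1+\cN)^2\psi\|,\qquad JP_v=P_{v+2}JP_v .
\end{equation}

\subsection{An a priori bound on the occupation numbers}

\begin{lemma}\label{lem:apriori}
There is $C_1=C_1(d,g)\ge1$ such that, for $|t|\le T$ and $v\ge1$,
\begin{align}
\|(1+\cN)^2e^{-itH}P_v\|&\le T^{O(1)}v^2,\label{eq:ap1}\\
\|(1+\cN)^2P[\cN>3C_1v]\,e^{-itH}P_v\|&\le T^{O(1)}e^{-v}.\label{eq:ap2}
\end{align}
The same bounds hold for $H'$.
\end{lemma}

\begin{proof}
Fix $z$ and put $\lambda_y=e^{-|y-z|/T}$. For $0\le s\le1$,
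\[
e^{s\cN_z}He^{-s\cN_z}-e^{-s\cN_z}He^{s\cN_z}=2g\sum_{x,y\text{ adjacent}}\sinh\big(s(\lambda_x-\lambda_y)\big)\,a_x^*a_y .
\]
For adjacent sites $|\lambda_x-\lambda_y|\le(2/T)\min\{\lambda_x,\lambda_y\}$. Also $2|\langle\varphi,a_x^*a_y\varphi\rangle|\le\langle\varphi,(N_x+N_y)\varphi\rangle$. So the quadratic form of this operator is bounded in modulus by $2\gamma s\,\cN_z/T$, for some $\gamma=\gamma(d,g)$. With $\varphi_t=e^{s(t)\cN_z}e^{-itH}\psi$ we obtain
\[
\frac{d}{dt}\|\varphi_t\|^2\le2\big(\dot s(t)+\gamma s(t)/T\big)\langle\varphi_t,\cN_z\varphi_t\rangle .
\]
For $t\ge0$ choose $s(t)=se^{-\gamma t/T}$, so that the right-hand side vanishes. Negative times are treated in the same way. With $C_1=e^\gamma$, it follows that $\|e^{s\cN_z/C_1}e^{-itH}e^{-s\cN_z}\|\le1$. Summing over $z\in\Lambda''$ gives
\[
\|e^{s\cN/C_1}e^{-itH}P_v\|\le|\Lambda''|\,e^{sv}.
\]
Take $s=1/v$ for \eqref{eq:ap1} and $s=1$ for \eqref{eq:ap2}. The proof for $H'$ is identical.
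\end{proof}

\subsection{The light cone}

We use the Lieb--Robinson bound in the following form \cite[Corollary 2.2]{NRSS}. Let a Hamiltonian on a finite subset of $\Z^d$ consist of arbitrary self-adjoint on-site terms and of nearest-neighbour terms of norm at most $h$, and let $\tau_t$ be its Heisenberg evolution. If $O_1,O_2$ are bounded and supported in $S_1,S_2$, then
\begin{equation}\label{eq:LR}
\|[\tau_t(O_1),O_2]\|\le C\|O_1\|\|O_2\|\,|S_1|\,e^{Ch|t|-\operatorname{dist}(S_1,S_2)},\qquad C=C(d).
\end{equation}

\begin{proposition}\label{prop:cone}
Let $u=T^{d+1}$ and $|t|\le T$. Let $O$ be either $J$ or a spectral projection of $N_x$ with $x\in\partial I$. Then
\[
e^{itH}Oe^{-itH}P_u\simeq e^{itH'}Oe^{-itH'}P_u .
\]
In particular, $(Q(t)-Q)P_u\simeq(e^{itH'}Q'e^{-itH'}-Q')P_u$.
\end{proposition}

\begin{proof}
Put $v=3C_1u$ and $v_1=3C_1(v+2)+1$. Define $H^\flat$ by replacing $a_y$ with $a_yP[N_y\le v_1]$ in the hopping terms of all edges that meet $\Lambda'$. Then
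\[
\|(H-H^\flat)\psi\|\le C|\Lambda'|\,\|(1+\cN)P[\cN>v_1-1]\psi\| .
\]
By \eqref{eq:ap2} and Duhamel's formula, $e^{\pm itH}P_{v+2}\simeq e^{\pm itH^\flat}P_{v+2}$.

Let $O^\flat=O\,P[\max_{y\in\Lambda_0}N_y\le v]$. This operator is supported in $\Lambda_0$, has norm at most $T^{O(1)}$, and satisfies $OP_v=O^\flat P_v=P_{v+2}O^\flat P_v$. Using \eqref{eq:J} and \eqref{eq:ap2}, we find
\[
e^{itH}Oe^{-itH}P_u\simeq e^{itH}O^\flat P_ve^{-itH}P_u\simeq e^{itH^\flat}O^\flat P_ve^{-itH}P_u\simeq e^{itH^\flat}O^\flat e^{-itH^\flat}P_u .
\]
The same holds for $H'$ and its truncation $H'^\flat$.

The difference $H^\flat-H'^\flat$ is the sum of an operator acting outside $\Lambda'$ and of the truncated hopping $V^\flat_\partial$ on the edges leaving $\Lambda'$. The former commutes with $e^{isH'^\flat}O^\flat e^{-isH'^\flat}$. The latter is at distance at least $T^{d+3}-2$ from $\Lambda_0$. All truncated hopping terms have norm at most $Cv_1\le CT^{d+1}$. By \eqref{eq:LR}, the evolutions of $O^\flat$ under $H^\flat$ and $H'^\flat$ differ in norm by at most
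\[
T\sup_{|s|\le T}\big\|[V^\flat_\partial,e^{isH'^\flat}O^\flat e^{-isH'^\flat}]\big\|\le T^{O(1)}\exp\big(CT^{d+2}-T^{d+3}\big),
\]
which is negligible. The last assertion follows by integrating the case $O=J$ over time.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:site}}\label{sec:proofs}

We keep the notation of Section \ref{sec:cone} and write $X=Q(t)-Q$. Let $w_j=2^j\mu^{-1/2-\delta}$ for $0\le j\le j_*$, where $j_*\geq1$ is the largest index with $w_{j}\le\mu^{-1+\delta}$. Let $\sfG(w)$ and $\sfK(w)$ be the sets of configurations whose restriction to $\Lambda'$ lies in the set $\sfG_0$ or $\sfK_0$ of that volume, with width $w$. Both decrease as $w$ increases. The marginal of $\PP$ on $\Lambda'$ satisfies \eqref{eq:spread}, so Lemma \ref{lem:prob} applies to them. Put
\[
\sfG=\sfG(w_{j_*})\cap\{\cN\le u\}.
\]
For any set $\sfE$ of configurations we have
\begin{equation}\label{eq:HS}
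\|XP[\sfE]\varrho^{1/2}\|_{\mathrm{HS}}\le\|XP[\sfE]\|\,\PP(\sfE)^{1/2}.
\end{equation}

\subsection{The exceptional configurations}

The weights in $\cN_z$ add up to at most $CT^d$, and \eqref{eq:spread} gives $\EE\,e^{\mu\eta_y/2}\le4K$. By Jensen's inequality and a union bound over $z$,
\[
\PP(\cN>v)\le T^{O(1)}\exp\big(-\mu v/(CT^d)\big).
\]
With Lemma \ref{lem:prob}, this shows that $\PP(\sfG^c)^{1/2}$ is negligible. By \eqref{eq:J} and \eqref{eq:ap1}, $\|XP_v\|\le T^{O(1)}v^2$ for all $v\ge1$. Split $\sfG^c$ according to the size of $\cN$ and use \eqref{eq:HS}:
\begin{equation}\label{eq:bad}
\|XP[\sfG^c]\varrho^{1/2}\|_{\mathrm{HS}}\le T^{O(1)}\Big(\PP(\sfG^c)^{1/2}+\sum_{k\ge0}4^k\,\PP(\cN>2^ku)^{1/2}\Big).
\end{equation}
The right-hand side is negligible.

\subsection{Choosing the width of the resonances}

Partition $\sfG$ into the sets
\[
\sfE_0=\sfG\setminus\sfK(w_1),\qquad \sfE_j=\sfG\cap\sfK(w_j)\setminus\sfK(w_{j+1})\quad(0<j<j_*),\qquad \sfE_{j_*}=\sfG\cap\sfK(w_{j_*}).
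\]
We claim that, for all $j$,
\begin{equation}\label{eq:Ej}
\|XP[\sfE_j]\|\le|\partial I|\,m\,\mu^{-1-3\delta}/w_j,\qquad \PP(\sfE_j)\le\min\{1,|\partial I|\,\mu^{1-\delta}w_j\}.
\end{equation}
For the first bound, Proposition \ref{prop:cone} lets us pass to the volume $\Lambda'$. There we apply Proposition \ref{prop:finite}(2) with $w=w_j$. For $j=0$ we use its first inequality and $w_0=\mu^{-1-2\delta}/w_0$. For $j\ge1$ we use its second inequality.

The bound on $\PP(\sfE_j)$ follows from Lemma \ref{lem:prob} if $j<j_*$. It is trivial for $j=j_*$, because $|\partial I|\ge2$ and $2w_{j_*}>\mu^{-1+\delta}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:HS}, \eqref{eq:bad} and \eqref{eq:Ej},
\[
\langle X^2\rangle_\varrho^{1/2}\le1+\sum_{j=0}^{j_*}2^{-j/2}\,|\partial I|\,m\,\mu^{-1/2-2\delta}\min\{1,|\partial I|\,\mu^{1/2-2\delta}\}^{1/2}.
\]
Hence $\langle X^2\rangle_\varrho\le25\,b(I)\,m^2\mu^{-1/2-6\delta}$. Here $m=1$ for $N_I$ and $m=L^2/\mu$ for $H_I$. Since $25L^4\le\mu^{-\delta}$ and $7\delta=\epsilon$, the theorem follows.
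\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:site}]
If $x$ has no neighbour in $\Lambda$, then $N_x$ is conserved. Otherwise take $I=\{x\}$ and $Q=N_x$, so that $x\in\partial I$ and $|\partial I|\le2d+1$. We may replace $\varrho$ by its diagonal part, since this does not change $\PP_t$. We have
\[
\|X\ket\eta\|^2=\sum_{\eta'}|\bra{\eta'}e^{-itH}\ket\eta|^2(\eta'_x-\eta_x)^2 .
\]
The Cauchy--Schwarz inequality, \eqref{eq:bad} and \eqref{eq:Ej} give
\[
\EE_t|\eta'_x-\eta_x|\le\sum_\eta\PP(\eta)\,\|X\ket\eta\|\le1+(j_*+1)(2d+1)^2\mu^{-4\delta}\le\mu^{-\epsilon}.
\]

For the second claim, let $\eta\in\sfG$ and $O=P[\,|N_x-\eta_x|>\Gamma w_0\,]$. By Proposition \ref{prop:cone}, and by Proposition \ref{prop:finite}(1) in the volume $\Lambda'$ with $w=w_0$, the norm $\|Oe^{-itH}\ket\eta\|$ is negligible. So is $\PP(\sfG^c)$. As $\Gamma w_0\le\mu^{-1/2-\epsilon}$, this completes the proof.
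\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}

On operators that commute with $N_\Lambda$, consider the inner product $(X,Y)=\omega_\mu(X^*Y)$ and its norm $\|\cdot\|_\mu$. The state $\omega_\mu$ is tracial on these operators, so $\cL=[H,\cdot\,]$ is symmetric. Let $t_0=\mu^{1/2}$ and $\Theta=\sup_{0\le t\le t_0}\|Q(t)-Q\|_\mu$. The average $Q_{\mathrm{av}}=t_0^{-1}\int_0^{t_0}Q(t)\,dt$ satisfies $\|Q-Q_{\mathrm{av}}\|_\mu\le\Theta$ and $\|\cL Q_{\mathrm{av}}\|_\mu\le\Theta/t_0$. Hence, for any test operator $O$,
\begin{equation}\label{eq:test}
|(O,\cL Q)|\le\Theta\,\big(\|\cL O\|_\mu+\|O\|_\mu/t_0\big).
\end{equation}
Choose an edge $\{x,y\}$ with $x\in I$ and $y\notin I$. Put $\rho=e_x-e_y$ and
\[
O\ket\eta=\chi(\eta)\ket{\eta+\rho},\qquad \chi(\eta)=\xi(\mu\eta_x-4)\,\xi\big(\mu^{1/2}(\eta_x-\eta_y)\big).
\]
On the support of $\chi$, both $\eta_x$ and $\eta_y$ lie in $[1/\mu,7/\mu]$. This support has probability of order $\mu^{1/2}$, and $\EE\chi$ is of the same order. In particular $\|O\|_\mu\le C\mu^{1/4}$.

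On the support of $\chi$ we have $|\Delta_\rho|\le C\mu^{-1/2}$, so $\|[D,O]\|_\mu\le C\mu^{-1/4}$. For adjacent sites $z,z'$, let $\sigma=e_z-e_{z'}$ and $h(\eta)=\sqrt{(\eta_z+1)\eta_{z'}}$. Then
\[
[a_z^*a_{z'},O]\ket\eta=\big(\chi(\eta)h(\eta+\rho)-\chi(\eta+\sigma)h(\eta)\big)\ket{\eta+\rho+\sigma}.
\]
This vanishes unless $\{z,z'\}$ meets $\{x,y\}$ and $\eta$ is within sup-distance $1$ of the support of $\chi$. In that case
\[
|\chi(\eta+\sigma)-\chi(\eta)|\le C\mu^{1/2},\qquad |h(\eta+\rho)-h(\eta)|\le C\mu\,h(\eta),
\]
so the coefficient is at most $C\mu^{1/2}h(\eta)$. The occupation numbers are independent under $\omega_\mu$, so the expectation of $h^2$ restricted to these $\eta$ is at most $C\mu^{-3/2}$. Thus $\|[V,O]\|_\mu\le C\mu^{-1/4}$. The right-hand side of \eqref{eq:test} is therefore at most $C\mu^{-1/4}\Theta$.

The left-hand side is the modulus of $\EE\big[\chi(\eta)\bra{\eta+\rho}[H,Q]\ket\eta\big]$. For $Q=N_I$, the matrix element is $-g\sqrt{(\eta_x+1)\eta_y}$. For $Q=H_I$, it is this number multiplied by $2\eta_y-1$ if the edge is assigned to $x$, and by $2\eta_x+1$ if it is assigned to $y$. Indeed, a commutator of two hopping terms only connects sites of equal parity, so it does not contribute.

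In both cases the matrix element has a fixed sign on the support of $\chi$. So $|(O,\cL Q)|$ is at least a positive constant times $\mu^{-1/2}$ for $N_I$, and times $\mu^{-3/2}$ for $H_I$. By \eqref{eq:test}, $\Theta^2\ge c'\mu^{-1/2}$ and $\Theta^2\ge c'\mu^{-5/2}$, respectively. \qed

\end{document}
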